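\documentclass[10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\begin{document}

\begin{center}
\Large{Locally uniformly rotund renormings of the spaces of continuous functions and meta-Lindel\"of maps onto metrizable compacts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{center}
{\bf Abstract}
\end{center}
\bigskip

Let $X$ be a compact space such that $X^2\setminus\Delta$ is the union of a Lindel\"of subspace and a meta-Lindel\"of subspace. We prove that $C(X)$ has an equivalent pointwise lower semicontinuous locally uniformly rotund norm. In particular, such a norm exists whenever $X$ is a pointwise compact set of functions on a separable space and each of these functions has only countably many discontinuities. This solves a problem left open by Haydon, Molt\'o and Orihuela. A slightly more general theorem covers, by one construction, these compacts, the Corson and Valdivia compacts, and the Fedorchuk compacts of spectral height 3.
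\bigskip

\section{INTRODUCTION}

A norm on a Banach space is {\it locally uniformly rotund} (LUR) if $\|x_n-x\|\to0$ for every point $x$ and every sequence $(x_n)$ such that both $\|x_n\|$ and $\|(x_n+x)/2\|$ tend to $\|x\|$. For the theory of these norms we refer to [3] and [16]. In this paper compacts are Hausdorff and Banach spaces are real. We call $C(X)$ {\it pointwise LUR renormable} if it has an equivalent LUR norm which is lower semicontinuous for the topology of pointwise convergence on $X$.

Our norms will come from a transfer theorem of Gul'ko, Ivanov, Shulikina and Troyanski, which rests on the technique of [16]. We state it for $C(X)$, with the span of the point evaluations as the norming subspace.

\medskip
{\bf Theorem 1.1.} [8, Theorem 1.1]. {\it Let $X$ be a compact, $I$ a set and $\Phi:C(X)\to c_0(I)$ a locally bounded map. Suppose that

(i) to each finite $J\subset I$ there corresponds a separable subspace $Z_J$ of $C(X)$ in such a way that

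\quad (a) $J\subset J'$ implies $Z_J\subset Z_{J'}$;

\quad (b) if $h\in C(X)$ and $J_1\subset J_2\subset\dots$ are finite sets whose union contains $\{i:\Phi h(i)\neq0\}$, then $h$ lies in the norm closure of $\bigcup_n Z_{J_n}$;

(ii) each function $h\mapsto\Phi h(i)$ is non-negative, convex and pointwise lower semicontinuous.

Then $C(X)$ is pointwise LUR renormable.}
\medskip

Two groups of compacts with pointwise LUR renormable $C(X)$ concern us here. The first is defined by embeddings into cubes. A compact is {\it Corson} if it embeds into some $[0,1]^T$ so that all its points have countable support. It is {\it Valdivia} if this can be achieved for a dense set of its points. These compacts have many retractions [7], [18]. The retractions give projectional resolutions of the identity on $C(X)$, and hence LUR norms [3, Chapter VII].

The second group consists of compacts lying over a metrizable compact. Here suitable retractions need not exist: for instance, every metrizable subspace of the two arrows space is countable. A continuous map of compacts is {\it fully closed} if the images of any two disjoint closed sets have finite intersection [4]. It is proved in [8] that $C(X)$ is pointwise LUR renormable if $X$ has a fully closed map with metrizable fibers onto a metrizable compact. The non-metrizable such $X$ are the Fedorchuk compacts of spectral height 3. Manev [13], [14] extended this theorem to finite spectral height and to certain systems of countable height.

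The Helly compact of all nondecreasing functions $[0,1]\to[0,1]$ also belongs to the second group [16]. More generally, Haydon, Molt\'o and Orihuela [11] studied pointwise compact sets $X$ of functions on a Polish space, each function having only countably many discontinuities. They obtained the norm when the Cantor--Bendixson indices of the sets of large discontinuities have a common countable bound, and they showed that such a bound exists when $X$ is separable (see also [15]). For the whole class, Kortezov [12], following Bouziad [2], had proved the weaker statement that $C(X)$ is $\sigma$-fragmentable. The following problem is left open in [11, Section 1].

\medskip
{\bf Problem 1.2.} {\it Let $X$ be any pointwise compact set of real functions on a Polish space, each with only countably many discontinuities. Does $C(X)$ have an equivalent LUR norm?}
\medskip

The word ``countably'' is essential. Todorcevic [17] found a compact set $X$ of functions of the first Baire class for which $C(X)$ has no LUR renorming.

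We shall solve Problem 1.2 by showing that the two groups above are special cases of one class. Recall that a space is {\it meta-Lindel\"of} if each of its open covers has a point-countable open refinement. For a continuous map of compacts $f:X\to Y$ put
$$
R_n(f)=\{(s_1,\dots,s_n)\in X^n: f(s_1)=\dots=f(s_n)\},\qquad R^*(f)=R_2(f)\setminus\Delta,
$$
where $\Delta$ is the diagonal of $X^2$. The space $R^*(f)$ is locally compact.

\medskip
{\bf Definition 1.3.} {\it The map $f$ is meta-Lindel\"of if the space $R^*(f)$ is meta-Lindel\"of. It is densely meta-Lindel\"of if there are a cover $\mathcal U$ of $R^*(f)$ by open sets with compact closures in $R^*(f)$, and a set $D\subset X$, such that

(a) $D^n\cap R_n(f)$ is dense in $R_n(f)$ for every $n$;

(b) each point of $D^2\cap R^*(f)$ lies in only countably many members of $\mathcal U$.}
\medskip

A meta-Lindel\"of map is densely meta-Lindel\"of with $D=X$. The main result of the paper is the following.

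\medskip
{\bf Theorem 1.4.} {\it If a compact $X$ admits a densely meta-Lindel\"of map onto a metrizable compact, then $C(X)$ is pointwise LUR renormable.}
\medskip

The case $D=X$ can be stated without mentioning a map. The space $X^2\setminus\Delta$ is Lindel\"of exactly when $X$ is metrizable. By a theorem of Gruenhage [5], it is meta-Lindel\"of exactly when $X$ is Corson. We allow a union of the two kinds of space.

\medskip
{\bf Corollary 1.5.} {\it Let $X$ be a compact such that $X^2\setminus\Delta$ is the union of a Lindel\"of subspace and a meta-Lindel\"of subspace. Then $C(X)$ is pointwise LUR renormable.}
\medskip

The next corollary answers Problem 1.2. The domain need not be Polish, or even metrizable.

\medskip
{\bf Corollary 1.6.} {\it Let $T$ be a separable topological space, $M$ a metric space and $X\subset M^T$ a pointwise compact set. If each member of $X$ has only countably many discontinuities, then $C(X)$ is pointwise LUR renormable.}
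\medskip

Theorem 1.4 also contains the theorem on Valdivia compacts and the main theorem of [8], and Corollary 1.6 strengthens the result of [12]. Our condition is only sufficient. We do not characterize the compacts $X$ with LUR renormable $C(X)$, and we do not claim to recover the results of [9], [10], [13] or [14].

Let us describe the method. We construct a transfinite sequence of maps $r_\alpha:X\to X$ which preserve the fibers of $f$ and behave on each fiber like the retractions of a Corson compact. They are chosen on each fiber separately, so they are in general discontinuous, and the operators $h\mapsto h\circ r_\alpha$ do not act on $C(X)$. They do act on a larger space, consisting of the functions which are uniformly continuous along the fibers. This is enough, because Theorem 1.1 asks only for convex functions on $C(X)$. The map $\Phi$ will record the norms of iterated differences of these operators.

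Section 2 contains examples of meta-Lindel\"of maps and deduces the corollaries from Theorem 1.4. The theorem itself is proved in Section 3.

\section{META-LINDEL\"OF MAPS}

{\bf Proposition 2.1.} {\it (1) A map of compacts $f:X\to Y$ is meta-Lindel\"of if and only if $R^*(f)$ has a point-countable cover by open sets with compact closures in $R^*(f)$.

(2) A compact $X$ admits a meta-Lindel\"of map onto a metrizable compact if and only if $X^2\setminus\Delta$ is the union of a Lindel\"of subspace and a meta-Lindel\"of subspace.}

\medskip
{\bf Proof.} (1) Necessity follows from local compactness. Conversely, let $\mathcal U$ be such a cover and let $\mathcal V$ be any open cover. For $U\in\mathcal U$ choose a finite $\mathcal V_U\subset\mathcal V$ covering $\overline U$. The sets $U\cap V$, with $U\in\mathcal U$ and $V\in\mathcal V_U$, form a point-countable open refinement of $\mathcal V$.

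(2) If $Y$ is metrizable then $X^2\setminus R_2(f)$ is $\sigma$-compact, which gives necessity. Now let $X^2\setminus\Delta=S\cup S'$, where $S$ is Lindel\"of and $S'$ is meta-Lindel\"of. Choose $g_n\in C(X)$ so that the open sets $\{(s,t):g_n(s)\ne g_n(t)\}$ cover $S$. Let $f=(g_n)_n$, regarded as a map onto its image in $\mathbb R^{\mathbb N}$. Then $R^*(f)$ is a closed subspace of $S'$, and so it is meta-Lindel\"of. $\Box$

\medskip
{\bf Proposition 2.2.} {\it (1) Let $X\subset M^T$ be compact, where $(M,d)$ is a metric space, and let $Q\subset T$ be countable. Suppose that any two members of $X$ which agree on $Q$ differ at only countably many points. Then $f(s)=s|_Q$ is a meta-Lindel\"of map of $X$ onto a metrizable compact.

(2) The hypothesis of (1) holds if $T$ is a topological space, $Q$ is dense in $T$, and each member of $X$ has only countably many discontinuities.

(3) The map of a Valdivia compact onto a point is densely meta-Lindel\"of. The map of a Corson compact onto a point is meta-Lindel\"of.

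(4) A fully closed map of compacts whose fibers are Corson, in particular one whose fibers are metrizable, is meta-Lindel\"of.}

\medskip
{\bf Proof.} (1) The space $f(X)\subset M^Q$ is metrizable. The sets
$$
U_{\tau,k}=\{(s,t)\in R_2(f): d(s(\tau),t(\tau))>1/k\},\qquad \tau\in T,\ k\in\mathbb N,
$$
are open, cover $R^*(f)$ and have compact closures missing $\Delta$. By the hypothesis they form a point-countable family.

(2) Two functions which agree on $Q$ also agree at every point where both are continuous.

(3) Use the sets $U_{\tau,k}$ again, and let $D$ be the set of points with countable support.

(4) Let $(s,t)\in R^*(f)$, and let $A$, $B$ be disjoint closed neighborhoods of $s$, $t$. Since $f(A)\cap f(B)$ is finite, $A\times B$ meets only finitely many of the sets $(f^{-1}(y))^2\setminus\Delta$. So these sets form a locally finite closed partition of $R^*(f)$, and $R^*(f)$ is their topological sum. Each summand is meta-Lindel\"of by (3). $\Box$

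\medskip
Thus Corollaries 1.5 and 1.6 follow from Theorem 1.4, by Propositions 2.1 and 2.2.

LUR renormability of $C(X)$ does not pass to closed subspaces of $X$. Indeed, $\beta\mathbb N$ embeds into a cube, which is Valdivia, while $\ell_\infty=C(\beta\mathbb N)$ has no LUR renorming [3]. The class of Corollary 1.5 behaves better.

\medskip
{\bf Proposition 2.3.} {\it The class of compacts admitting a meta-Lindel\"of map onto a metrizable compact is stable under closed subspaces and countable products.}

\medskip
{\bf Proof.} For a closed subspace restrict the map. Given maps $f_n:X_n\to Y_n$ with covers $\mathcal U_n$ as in Proposition 2.1(1), let $f$ be their product. The sets $\{(s,t)\in R_2(f):(s_n,t_n)\in U\}$, with $n\in\mathbb N$ and $U\in\mathcal U_n$, form a cover of $R^*(f)$ of the same kind. $\Box$

\medskip
The next two examples use the same tree. Let $\mathcal C$ be the Cantor set of all subsets of $\mathbb Q\cap(0,1)$, and let $W\subset\mathcal C$ consist of the well-ordered subsets. We write $v\preceq w$ if $v$ is an initial segment of $w$. The set $[\emptyset,w]=\{v:v\preceq w\}$ is countable and closed in $\mathcal C$. It is homeomorphic to the ordinal interval $[0,\xi]$, where $\xi$ is the order type of $w$.

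\medskip
{\bf Example 2.4.} Let $P$ be the family of all downward closed chains in $W$, the empty chain included. Identify them with their characteristic functions on $\mathcal C$. Let $H$ be the Helly compact, and put
$$
X=\{(p,u)\in P\times H:\ u(q)=0\ \mbox{for all}\ q\in{\textstyle\bigcup} p\}.
$$
This is a pointwise compact set of functions on the disjoint union of $\mathcal C$ and $[0,1]$. Each $p\in P$ is contained in $[\emptyset,\bigcup p]$, so every member of $X$ has only countably many discontinuities. Hence Corollary 1.6 applies. The compact $X$ is not Corson, since it contains $H$. The function $([\emptyset,w],0)$ has oscillation 1 at each point of $[\emptyset,w]$, and these sets have arbitrarily large countable Cantor--Bendixson index. So the bound required in [11] does not exist.

\medskip
{\bf Example 2.5.} No condition on the individual fibers of the kind considered above can replace the hypothesis of Theorem 1.4. We show that {\it there is a compact $X$ with an at most two-to-one map onto the Cantor set such that $C(X)$ has no equivalent LUR norm.}

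Give $W$ its locally compact tree topology, in which the sets $[\emptyset,w]$ are compact and open and keep the topology described above. Let $W\cup\{\infty\}$ be the one-point compactification. The inclusion $W\to\mathcal C$ is continuous, so
$$
X=(\mathcal C\times\{\infty\})\cup\{(w,w):w\in W\}
$$
is closed in $\mathcal C\times(W\cup\{\infty\})$. The first projection is at most two-to-one on $X$. The second projection shows that $C(X)$ contains $C_0(W)$.

That $C_0(W)$ has no LUR renorming goes back to Haydon [9] and Todorcevic [17]. We recall the argument. Let $\|\cdot\|$ be an equivalent norm, let $e_w$ be the characteristic function of $[\emptyset,w]$, and put $\sup\emptyset=0$. Start with $w_0=\emptyset$ and $q_0=1$. Given $w_n$ and $q_n>\sup w_n$, let
$$
S_n=\{u\succeq w_n:\sup u<q_n\},\qquad m_n=\sup\{\|e_u\|:u\in S_n\}.
$$
Choose $u\in S_n$ and $\mu_n\in C_0(W)^*=\ell_1(W)$ of dual norm one with $\mu_n(e_u)>m_n-2^{-n}$. The cones $\{v:v\succeq u\cup\{r\}\}$, for rational $r\in(\sup u,q_n)$, are pairwise disjoint. Choose $r$ so that its cone has $|\mu_n|$-measure less than $2^{-n}$. Put $w_{n+1}=u\cup\{r\}$ and choose $q_{n+1}\in(r,q_n)$. Then $\mu_n(e_v)>m_n-2^{1-n}$ for all $v\succeq w_{n+1}$.

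Let $w=\bigcup_n w_n$ and $v_n=w\cup\{r_n\}$, where $r_n\in(q_{n+1},q_n)$ is rational. Both $w$ and $v_n$ belong to $S_n$ and extend $w_{n+1}$. Hence $\|e_w\|$, $\|e_{v_n}\|$ and $\|(e_w+e_{v_n})/2\|$ all lie in $[m_n-2^{1-n},m_n]$. Since $\|e_w-e_{v_n}\|_\infty=1$, the norm is not LUR.

\medskip
We finish the section with a special case of a theorem of Gruenhage and Michael [6], and include its short proof.

\medskip
{\bf Lemma 2.6.} {\it Let $\mathcal U$ be an indexed cover of a locally compact Hausdorff space $L$ by open sets with compact closures. Then there are compact sets $C_U\subset U$, $U\in\mathcal U$, which cover $L$.}

\medskip
{\bf Proof.} We use induction on $\kappa=|\mathcal U|$. If $\kappa$ is countable then $L$ is $\sigma$-compact, hence paracompact. So $\mathcal U$ has a closed shrinking, and its members are compact.

Let $\kappa$ be uncountable. The closure of each member of $\mathcal U$ is covered by finitely many members. Therefore $\mathcal U$ is the union of a continuous increasing chain $(\mathcal U_\alpha)_{\alpha<\kappa}$ such that $\mathcal U_0=\emptyset$, $|\mathcal U_\alpha|<\kappa$, and $L_\alpha=\bigcup\mathcal U_\alpha$ contains $\overline U$ for every $U\in\mathcal U_\alpha$. The locally compact spaces $L_{\alpha+1}\setminus L_\alpha$ cover $L$. The traces of the sets $U\in\mathcal U_{\alpha+1}\setminus\mathcal U_\alpha$ cover $L_{\alpha+1}\setminus L_\alpha$, and they have compact closures there, because $\overline U\setminus L_\alpha$ is a compact subset of this space. Apply the inductive hypothesis for each $\alpha$. $\Box$

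\section{PROOF OF THEOREM 1.4.}

Fix a densely meta-Lindel\"of map $f:X\to Y$ onto a metrizable compact, together with $\mathcal U=\{U_\gamma:\gamma\in\Gamma\}$ and $D$ as in Definition 1.3. We write $R_n=R_n(f)$ and $R=R_2(f)$.

Take compact sets $C_\gamma\subset U_\gamma$ covering $R\setminus\Delta$, as in Lemma 2.6. Choose continuous functions $\psi_\gamma:R\to[0,1]$ equal to 1 on $C_\gamma$ and to 0 outside $U_\gamma$. For $(s,t)\in R$ put
$$
\varphi_\gamma(s,t)=\psi_\gamma(s,t)+\psi_\gamma(t,s),\qquad
\Gamma(s,t)=\{\gamma\in\Gamma:\varphi_\gamma(s,t)\neq0\}.
$$
Then $\Gamma(s,t)=\Gamma(t,s)$, and this set is empty if and only if $s=t$. It is countable if $s,t\in D$. For any $A\subset\Gamma$ the condition $\Gamma(s,t)\subset A$ defines a closed subset of $R$.

By the Stone--Weierstrass theorem, $\varphi_\gamma$ is a uniform limit on $R$ of a sequence of polynomials in functions of the form $g(s)$ and $g(t)$, with $g\in C(X)$. So there is a countable set $G_\gamma\subset C(X)$ such that $\varphi_\gamma(s,t)$ is determined by the numbers $g(s),g(t)$, $g\in G_\gamma$. Since $Y$ is metrizable, there is a countable set $G_*\subset C(X)$ such that $f(s)=f(t)$ if and only if $g(s)=g(t)$ for all $g\in G_*$. For $A\subset\Gamma$ put
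$$
G_A=G_*\cup\bigcup_{\gamma\in A}G_\gamma,
$$
and write $s\sim_A t$ if $g(s)=g(t)$ for all $g\in G_A$. In particular, $s\sim_At$ implies $(s,t)\in R$. If $(s,t)\in R$, $s'\sim_As$ and $t'\sim_At$, then $(s',t')\in R$ and
$$
\varphi_\gamma(s',t')=\varphi_\gamma(s,t)\quad\mbox{for all}\ \gamma\in A. \eqno(3.1)
$$
Taking $s'=t'=s$ we obtain
$$
s\sim_At\ \Longrightarrow\ \Gamma(s,t)\cap A=\emptyset. \eqno(3.2)
$$

The first lemma is a closing-off argument of the kind used for Corson compacts in [7], [5] and [1]. Here it is applied to finite tuples lying in one fiber. Since $G_*\subset G_A$, the new tuple lies in the same fiber as the old one.

\medskip
{\bf Lemma 3.1.} {\it One can assign to each finite $F\subset\Gamma$ a countable set $N(F)\subset\Gamma$ so that the following holds. Suppose that $A\subset\Gamma$ contains $N(F)$ for every finite $F\subset A$. Then for every $n$ and every $(s_1,\dots,s_n)\in R_n$ there is $(s_1',\dots,s_n')\in R_n$ with
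$$
s_i'\sim_As_i\quad\mbox{and}\quad\Gamma(s_i',s_j')\subset A\qquad(1\le i,j\le n).
$$}

{\bf Proof.} For finite $F$, possibly empty, consider the continuous map
$$
(u_1,\dots,u_n)\mapsto(g(u_i))_{g\in G_F,\ i\le n}
$$
from $R_n$ into a countable power of $\mathbb R$. The set $D^n\cap R_n$ is dense in $R_n$, so it has a countable subset $T_n(F)$ whose image is dense in the image of $R_n$. Let $N(F)$ be the union of the sets $\Gamma(u_i,u_j)$ over all $n$, all $(u_1,\dots,u_n)\in T_n(F)$ and all $i,j\le n$. This set is countable.

Let $A$ and $(s_1,\dots,s_n)$ be as in the statement. For finite $G\subset G_A$ and $\varepsilon>0$, let $K(G,\varepsilon)$ be the set of all $(u_1,\dots,u_n)\in R_n$ such that
$$
\Gamma(u_i,u_j)\subset A,\qquad |g(u_i)-g(s_i)|\le\varepsilon\qquad(g\in G,\ i,j\le n).
$$
This set is compact. It is not empty, since it meets $T_n(F)$ for any finite $F\subset A$ with $G\subset G_F$. The family of these sets is directed downwards, and any point of its intersection is as required. $\Box$

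\medskip
We call $A\subset\Gamma$ {\it saturated} if $N(F)\subset A$ for every finite $F\subset A$. The set $\Gamma$ is saturated. Every $B\subset\Gamma$ is contained in a least saturated set, whose cardinality is at most $|B|+\aleph_0$.

Let $A=\{\gamma_\beta:\beta<\kappa\}$ be a saturated set of uncountable cardinality $\kappa$. For $\alpha\le\kappa$ let $A_\alpha$ be the least saturated set containing $\{\gamma_\beta:\beta<\alpha\}$. The sets $A_\alpha$ increase, and
$$
A_\kappa=A,\qquad |A_\alpha|<\kappa\ \ (\alpha<\kappa),\qquad
A_\lambda=\bigcup_{\alpha<\lambda}A_\alpha\ \ \mbox{for limit}\ \lambda\le\kappa. \eqno(3.12)
$$
The last equality holds because an increasing union of saturated sets is saturated. We keep this notation in the next two lemmas, and we write $\sim_\alpha$ for $\sim_{A_\alpha}$.

\medskip
{\bf Lemma 3.2.} {\it There are maps $r_\alpha:X\to X$, $\alpha\le\kappa$, not necessarily continuous, such that

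(1) $r_\alpha s\sim_\alpha s$ for all $s\in X$;

(2) $\Gamma(r_\alpha s,r_\beta t)\subset A_\beta$ whenever $\alpha\le\beta\le\kappa$ and $(s,t)\in R$.}

\medskip
{\bf Proof.} We define the maps on each fiber $X_y=f^{-1}(y)$ separately. Regard the family $(r_\alpha s)$, where $\alpha\le\kappa$ and $s\in X_y$, as a point of a power of the compact $X_y$. Each instance of (1) or (2) defines a closed subset of this power. So it is enough to satisfy finitely many instances.

Fix a finite set $S\subset X_y$ and ordinals $\alpha_1<\dots<\alpha_n\le\kappa$. By induction on $m\le n$ we find points $s^j\in X_y$, for $s\in S$ and $j\le m$, such that
$$
s^j\sim_{\alpha_j}s,\qquad \Gamma(s^i,t^j)\subset A_{\alpha_j}\qquad(s,t\in S,\ i\le j\le m). \eqno(3.4)
$$
Suppose that this has been done for $m-1$; if $m=1$ there is nothing to suppose. Put $s^m=s$. Apply Lemma 3.1, with the saturated set $A_{\alpha_m}$, to the whole finite family $(s^j)_{s\in S,\,j\le m}$, and denote the new points by $\tilde s^j$. They lie in $X_y$. Since $\tilde s^j\sim_{\alpha_m}s^j$ and $A_{\alpha_j}\subset A_{\alpha_m}$, we have $\tilde s^j\sim_{\alpha_j}s$. By Lemma 3.1 and (3.1),
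$$
\Gamma(\tilde s^i,\tilde t^j)=\Gamma(s^i,t^j)\cap A_{\alpha_m}.
$$
For $i\le j<m$ this set is contained in $A_{\alpha_j}$ by the inductive hypothesis, and for $j=m$ the inclusion is evident. So the new points satisfy (3.4). $\Box$

\medskip
We note two consequences. Let $(s,t)\in R$. By (1), (2) and (3.1),
$$
\varphi_\gamma(r_\alpha s,r_\alpha t)=
\left\{\begin{array}{ll}\varphi_\gamma(s,t)&\mbox{if}\ \gamma\in A_\alpha,\\ 0&\mbox{otherwise.}\end{array}\right. \eqno(3.5)
$$
If $\alpha\le\beta$ then $r_\alpha s\sim_\alpha s\sim_\alpha r_\beta s$. Hence (2) and (3.2) give
$$
\Gamma(r_\alpha s,r_\beta s)\subset A_\beta\setminus A_\alpha. \eqno(3.6)
$$

We now enlarge the space $C(X)$. Let $h:X\to\mathbb R$ be bounded, let $F\subset\Gamma$ be finite, and let $\delta,\varepsilon>0$. We say that $(F,\delta)$ {\it controls $h$ up to $\varepsilon$} if
$$
|h(s)-h(t)|\le\varepsilon\quad\mbox{whenever}\ (s,t)\in R\ \mbox{and}\ \varphi_\gamma(s,t)<\delta\ \mbox{for all}\ \gamma\in F.
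$$
Let $E$ be the linear space of all bounded functions on $X$ which, for every $\varepsilon>0$, are controlled up to $\varepsilon$ by some pair $(F,\delta)$. We equip $E$ with the supremum norm.

The space $E$ contains $C(X)$. Indeed, if $h$ is continuous then the set $\{(s,t)\in R:|h(s)-h(t)|\ge\varepsilon\}$ is compact and misses $\Delta$. So it is covered by finitely many of the open sets $\{\varphi_\gamma>1/2\}$.

For $B\subset\Gamma$ put
$$
E_B=\{h\in E:\ h(s)=h(t)\ \mbox{whenever}\ s\sim_Bt\}.
$$
These subspaces increase with $B$. By (3.2) the relation $\sim_\Gamma$ is equality, so $E_\Gamma=E$.

\medskip
{\bf Lemma 3.3.} {\it For $h\in E_A$ and $\alpha\le\kappa$ put $P_\alpha h=h\circ r_\alpha$. Then

(1) $P_\alpha h\in E_{A_\alpha}$, and $P_\kappa h=h$;

(2) for every $\varepsilon>0$ the set $\{\alpha<\kappa:\|P_{\alpha+1}h-P_\alpha h\|_\infty>\varepsilon\}$ is finite;

(3) $\lim_{\alpha\uparrow\lambda}\|P_\lambda h-P_\alpha h\|_\infty=0$ for every limit ordinal $\lambda\le\kappa$.}

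\medskip
{\bf Proof.} Let $(F,\delta)$ control $h$ up to $\varepsilon$.

(1) By (3.5), $\varphi_\gamma(r_\alpha s,r_\alpha t)\le\varphi_\gamma(s,t)$ for all $\gamma$ and all $(s,t)\in R$. So $(F,\delta)$ also controls $P_\alpha h$ up to $\varepsilon$, and therefore $P_\alpha h\in E$. If $s\sim_\alpha t$, then (3.2) and (3.5) show that $\Gamma(r_\alpha s,r_\alpha t)$ is empty, that is, $r_\alpha s=r_\alpha t$. Hence $P_\alpha h\in E_{A_\alpha}$. Finally $P_\kappa h=h$, because $r_\kappa s\sim_As$ and $h\in E_A$.

(2) and (3). By (3.6),
$$
\|P_\beta h-P_\alpha h\|_\infty\le\varepsilon\quad\mbox{if}\ \alpha\le\beta\ \mbox{and}\ F\cap(A_\beta\setminus A_\alpha)=\emptyset.
$$
The finite set $F$ meets only finitely many of the disjoint sets $A_{\alpha+1}\setminus A_\alpha$, which proves (2). By (3.12), $F$ misses $A_\lambda\setminus A_\alpha$ for all sufficiently large $\alpha<\lambda$, which proves (3). $\Box$

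\medskip
The key step is the next proposition. Its proof follows the classical induction along a projectional resolution of the identity, carried out in $E$ instead of $C(X)$.

\medskip
{\bf Proposition 3.4.} {\it For every saturated set $A\subset\Gamma$ there are a set $I$, seminorms $p_i$ on $E_A$ and countable sets $B_i\subset A$, $i\in I$, such that

(1) $p_i\le\|\cdot\|_\infty$, and $p_i$ is lower semicontinuous for pointwise convergence on $X$;

(2) $(p_i(h))_{i\in I}\in c_0(I)$ for every $h\in E_A$;

(3) every $h\in E_A$ belongs to $E_{B(h)}$, where $B(h)=\bigcup\{B_i:p_i(h)\ne0\}$.}

\medskip
{\bf Proof.} We use induction on $|A|$. If $A$ is countable, take a single index $i$, with $p_i=\|\cdot\|_\infty$ and $B_i=A$.

Let $|A|=\kappa$ be uncountable, and take $A_\alpha$ and $P_\alpha$ as above. Let $\Lambda$ consist of $0$ and the successor ordinals below $\kappa$. Put
$$
L_0=P_0,\qquad L_{\alpha+1}=\tfrac12(P_{\alpha+1}-P_\alpha).
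$$
For $\beta\in\Lambda$ the linear operator $L_\beta$ maps $E_A$ into $E_{A_\beta}$, by Lemma 3.3(1). It has norm at most 1 and is continuous for pointwise convergence. The set $A_\beta$ is saturated and $|A_\beta|<\kappa$. So the inductive hypothesis gives a set $I^\beta$, seminorms $p^\beta_j$ on $E_{A_\beta}$ and countable sets $B^\beta_j\subset A_\beta$, $j\in I^\beta$. Define
$$
I=\{(\beta,j):\beta\in\Lambda,\ j\in I^\beta\},\qquad
p_{(\beta,j)}(h)=p^\beta_j(L_\beta h),\qquad B_{(\beta,j)}=B^\beta_j.
$$
Property (1) is clear.

Let $h\in E_A$ and $\varepsilon>0$. If $p_{(\beta,j)}(h)>\varepsilon$ then $\|L_\beta h\|_\infty>\varepsilon$. By Lemma 3.3(2) this happens for only finitely many $\beta$. For each of them, the inductive hypothesis leaves only finitely many $j$. This proves (2).

To prove (3), let $s\sim_{B(h)}t$. For each $\beta\in\Lambda$ the set $B(h)$ contains $\bigcup\{B_j^\beta:p_j^\beta(L_\beta h)\neq0\}$. So the inductive hypothesis gives $L_\beta h(s)=L_\beta h(t)$. It follows by transfinite induction that
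$$
P_\alpha h(s)=P_\alpha h(t)\qquad\mbox{for all}\ \alpha\le\kappa.
$$
Indeed, the initial step and the successor steps are the equalities just obtained, and the limit steps follow from Lemma 3.3(3). For $\alpha=\kappa$ we get $h(s)=h(t)$. $\Box$

\medskip
Apply Proposition 3.4 to $A=\Gamma$. Since $C(X)\subset E=E_\Gamma$, we can define
$$
\Phi:C(X)\to c_0(I),\qquad \Phi h(i)=p_i(h).
$$
The following statement completes the proof of Theorem 1.4.

\medskip
{\bf Proposition 3.5.} {\it The map $\Phi$ satisfies the hypotheses of Theorem 1.1.}

\medskip
{\bf Proof.} By Proposition 3.4(1), $\|\Phi h\|_\infty\le\|h\|_\infty$ and condition (ii) holds.

For $B\subset\Gamma$ let $\mathcal A_B$ be the closed unital subalgebra of $C(X)$ generated by $G_B$. It is separable when $B$ is countable. By the Stone--Weierstrass theorem, applied on the quotient $X/\!\sim_B$, we have
$$
\mathcal A_B=C(X)\cap E_B. \eqno(3.7)
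$$
For finite $J\subset I$ put $B_J=\bigcup_{i\in J}B_i$ and $Z_J=\mathcal A_{B_J}$. These subspaces are separable and satisfy (a).

Let $h\in C(X)$, and let $J_1\subset J_2\subset\dots$ be finite sets whose union contains $\{i:p_i(h)\neq0\}$. The set $B=\bigcup_nB_{J_n}$ contains $B(h)$. Hence $h\in\mathcal A_B$, by Proposition 3.4(3) and (3.7). Since $G_B$ is the increasing union of the sets $G_{B_{J_n}}$, the algebra $\mathcal A_B$ is the norm closure of $\bigcup_nZ_{J_n}$. This is (b). $\Box$

\bigskip
\begin{center}
{\bf References}
\end{center}

[1] I. Bandlow, A characterization of Corson-compact spaces, Comment. Math. Univ. Carolin., 32 (1991), 545--550.

[2] A. Bouziad, L'espace de Helly a la propri\'et\'e de Namioka, C. R. Acad. Sci. Paris S\'er. I Math., 317 (1993), 841--843.

[3] R. Deville, G. Godefroy, V. Zizler, Smoothness and renormings in Banach spaces, Pitman Monographs and Surveys in Pure and Appl. Math. 64, Longman, Harlow, 1993.

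[4] V.V. Fedorchuk, Fully closed mappings and their applications, J. Math. Sci., 136 (2006), 4201--4291.

[5] G. Gruenhage, Covering properties on $X^2\setminus\Delta$, $W$-sets, and compact subsets of $\Sigma$-products, Topology Appl., 17 (1984), 287--304.

[6] G. Gruenhage, E. Michael, A result on shrinkable open covers, Topology Proc., 8 (1983), 37--43.

[7] S.P. Gul'ko, On properties of subsets of $\Sigma$-products, Dokl. Akad. Nauk SSSR, 237 (1977), 505--508 (in Russian).

[8] S.P. Gul'ko, A.V. Ivanov, M.S. Shulikina, S. Troyanski, Locally uniformly rotund renormings of the spaces of continuous functions on Fedorchuk compacts, Topology Appl., 281 (2020), 107211; arXiv:1811.09200.

[9] R. Haydon, Trees in renorming theory, Proc. London Math. Soc., 78 (1999), 541--584.

[10] R. Haydon, J. Jayne, I. Namioka, C.A. Rogers, Continuous functions on totally ordered spaces that are compact in their order topologies, J. Funct. Anal., 178 (2000), 23--63.

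[11] R. Haydon, A. Molt\'o, J. Orihuela, Spaces of functions with countably many discontinuities, Israel J. Math., 158 (2007), 19--39.

[12] I. Kortezov, The function space over the Helly compact is sigma-fragmentable, Topology Appl., 106 (2000), 69--75.

[13] T. Manev, Fully closed maps and LUR renormability, arXiv:2312.03914.

[14] T. Manev, Continuous functions on limits of F-decomposable systems, arXiv:2503.16626.

[15] J.F. Mart\'{\i}nez, A. Molt\'o, J. Orihuela, S. Troyanski, On locally uniformly rotund renormings in $C(K)$ spaces, Canad. J. Math., 62 (2010), 595--613.

[16] A. Molt\'o, J. Orihuela, S. Troyanski, M. Valdivia, A nonlinear transfer technique for renorming, Lecture Notes in Math. 1951, Springer, Berlin, 2009.

[17] S. Todorcevic, Representing trees as relatively compact subsets of the first Baire class, Bull. Cl. Sci. Math. Nat. Sci. Math., 30 (2005), 29--45.

[18] M. Valdivia, Projective resolution of identity in $C(K)$ spaces, Arch. Math., 54 (1990), 493--498.

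\end{document}
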